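\documentclass[amsmath,amssymb,aps,pra,onecolumn,a4paper]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nh}[1]{\|#1\|_h}

\begin{document}

\title{Imprinting superfluid circulation beyond the diffraction limit in nearly minimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite optical resolution limits the fidelity with which a light pulse imprints a circulation on an annular Bose-Einstein condensate. We construct a pulse that removes this limit. It combines three fixed band-limited patterns with azimuthal harmonics of order at most four, and it depends neither on the interaction strength nor on the initial state. For smooth states supported in an annulus, we prove from the two-dimensional Gross-Pitaevskii equation that any winding number is imprinted with infidelity below $V_{\max}^{-p}$, for any $p<1$ and large peak light shift $V_{\max}$. The duration is of order $\ln V_{\max}/\sqrt{V_{\max}}$, and the excess energy tends to zero without damping. This duration is optimal up to the logarithm: every band-limited protocol shorter than a constant times $1/\sqrt{V_{\max}}$ leaves an infidelity of order at least $1/\ln V_{\max}$.
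\end{abstract}
\maketitle

\section{Introduction}

A superfluid in a ring trap supports persistent currents labeled by an integer winding number $\ell$. These are basic states of atomic circuits, and one would like to prepare them quickly and without other excitations. They have been obtained by Raman transfer of orbital angular momentum \cite{Ryu,Moulder} and by stirring with a laser beam \cite{Wright}.

A third method is to pulse a light shift that grows linearly with the azimuthal angle. A real intensity pattern must return to its starting value over a finite angle, and the atoms in this sector are pushed backwards \cite{Zheng}. Kumar \emph{et al.} \cite{Kumar} proposed to empty the sector with a barrier and to optimize the pattern numerically for each $\ell$. Their simulations of the two-dimensional Gross-Pitaevskii equation (GPE) give a target population of about $0.9$ for $\ell=1,2,3$, which rises to $0.9988$ for $\ell=1$ when damping is added. Imprinting has since been realized in fermionic rings \cite{DelPace}, where the excitations created by the reversed gradient limit the attainable circulation \cite{Xhani}. Further numerical work has treated rings with a weak link \cite{Perez}, machine-learned driving of lattice rings \cite{Haug}, and superpositions of currents, for which barriers of diffraction-limited width give fidelities above $0.9$ \cite{Testa}.

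Control theory shows that finite resolution is not an absolute obstacle. Duca and Nersesyan \cite{DN} proved that a few Fourier modes of potential connect plane waves of the nonlinear Schr\"odinger equation on a torus, approximately in $L^2$ and in arbitrarily short time. Related results hold in Euclidean space \cite{DP,BP}. Nersesyan recently obtained approximation in Sobolev norms between arbitrary nowhere vanishing states on a torus, including a change of winding number \cite{N1}. He also obtained exact control on the circle, using additional potentials that are not band-limited \cite{N2}. These theorems cover more targets than we do. However, they are existence results built from successive limits, and they state no bound on the light intensity.

In this paper we give an explicit pulse, bound its intensity and its error, and show that it is nearly as fast as possible. The pulse opens a gap in the ring, imprints the phase while the atoms move, and closes the gap. Let $T_*$ be the shortest time in which light of spatial bandwidth $k$ and peak shift $V_{\max}$ prepares the circulation $\ell\ne0$ from rest with infidelity at most $V_{\max}^{-p}$, where $0<p<1$. For large $V_{\max}$ we prove
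\begin{equation}\label{main}
\frac{c}{k\sqrt{V_{\max}}}\le T_*\le C\,\frac{\ln V_{\max}}{\sqrt{V_{\max}}}.
\end{equation}

Several ingredients are known. The potential that carries a wave function along a gradient flow is of the fast-forward type of Masuda and Nakamura \cite{MN}, and Beauchard and Pozzoli \cite{BP} used such flows for small-time control. Rescaling a matter wave to gain resolution has been used in atom lithography proposals \cite{Gangat} and in imaging \cite{Asteria}. Our error estimates are of WKB type \cite{CarlesBook}, and semiclassical arguments have given other obstructions to fast control \cite{BBS}. The new elements are a flow that stretches one narrow sector strongly while compressing the rest only weakly, a way to accumulate the phase $\ell\theta$ along this flow, and the lower bound for band-limited light.

Section~\ref{s:imprint} describes the limit on a direct imprint and the principle of the pulse. Section~\ref{s:gpe} constructs the pulse and establishes Eq.~\eqref{main}. Section~\ref{s:persist} treats the later evolution, and Sec.~\ref{s:concl} concludes. Two proofs are given in the supplemental material.

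\section{Phase imprinting at finite resolution}\label{s:imprint}

\subsection{Model and optical resources}

With $\hbar$ and the atomic mass equal to one, the normalized wave function obeys
\begin{equation}\label{gpe}
i\partial_t\psi=\mathcal G(\psi)+V(x,t)\psi,\qquad
\mathcal G(\psi)=H_0\psi+g|\psi|^2\psi,\qquad H_0=-\tfrac12\nabla^2+W,
\end{equation}
with arbitrary $g\ge0$. We treat two geometries together.

In the \emph{plane}, $x$ has polar coordinates $(r,\theta)$. The trap $W\ge0$ is smooth and rotationally symmetric, and its derivatives of order two and higher are bounded. This includes the trap $(r-r_0)^2/2$ of Ref.~\cite{Kumar}, with its cusp at $r=0$ rounded inside an arbitrarily small disc. On the \emph{thin ring}, $x=\theta$ lies on the unit circle and $W=0$.

The light shift $V$ is real, bounded and piecewise continuous in time. It has \emph{bandwidth} $k$ if its spatial Fourier transform vanishes at wave numbers larger than $k$, as for any image formed with a finite aperture. On the thin ring this means that it contains only harmonics of order at most $k$. A uniform offset changes only the global phase, so the sign of $V$ is no restriction. For a protocol of duration $T$, the peak shift and the pulse area are
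\begin{equation}
V_{\max}=\sup_{x,t}|V|,\qquad A=\int_0^T\sup_x|V|\,dt\le V_{\max}T .
\end{equation}

We write $\|\cdot\|$ for the $L^2$ norm and $\partial^j$ for any spatial derivative of order $j$. The figure of merit is the population $K_\ell=\|P_\ell\psi\|^2$, where $P_\ell$ projects on angular momentum $\ell$. We call $1-K_\ell$ the infidelity.

\subsection{The limit on a direct imprint}

\begin{lemma}\label{l:floor}
Let $\ell\neq0$, let $\varphi$ be smooth, real and $2\pi$-periodic, and put $u=\varphi-\ell\theta$. Suppose that $\max|u''|\le\nu\max|u'|$ with $\nu\ge1$. Then every amplitude $a(\theta)\ge0$ satisfies
\begin{equation}
\frac1{2\pi}\Big|\int_0^{2\pi} a\,e^{iu}d\theta\Big|^2\le\Big(1-\frac{3}{16\pi\nu}\Big)\int_0^{2\pi} a^2d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Add a constant to $u$ so that the integral on the left is nonnegative. By the Cauchy-Schwarz inequality its square is at most $\int a^2\int\cos_+^2u$, where $\cos_+=\max(\cos,0)$.

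Let $u_1=\max|u'|$ be attained at $\theta_0$. Then $|u'(\theta)|\ge u_1(1-\nu|\theta-\theta_0|)$. On the period centered at $\theta_0$, the range of $u$ therefore has length at least $u_1/\nu$. Its length is also at least $2\pi|\ell|$. Hence it contains at least $u_1/(4\pi\nu)$ full periods of the cosine. The integral of $1-\cos_+^2$ over one period is $3\pi/2$, so
\[
\int(1-\cos_+^2u)\,d\theta\ge\frac1{u_1}\int(1-\cos_+^2u)|u'|\,d\theta\ge\frac3{8\nu}.\qedhere
\]
\end{proof}

If $\varphi$ has harmonics of order at most $n$, Bernstein's inequality \cite{Boas} allows $\nu=n$. Applying the lemma on each circle shows that, just after a direct imprint,
\begin{equation}\label{floor}
1-K_\ell\ge\frac{3}{16\pi n}.
\end{equation}
This holds for every intensity and every initial density. Neither a barrier nor an optimization of the pattern can remove this error.

\subsection{Imprinting on a moving gas}

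Let $f(x)$ be a smooth pattern, and set
\[
v=\nabla f,\qquad w=v\cdot\nabla\theta=r^{-2}\partial_\theta f .
\]
We apply the pulse
\begin{equation}\label{pulse}
V=-\ddot\sigma f-\tfrac12\dot\sigma^2|v|^2+\ell\,\Gamma(t)\,\dot\sigma\,w,\qquad \sigma(t)=s\sin^4(\pi t/T),
\end{equation}
where the envelope $\Gamma$ vanishes for $t>T/2$. The substitution $\psi=e^{i\dot\sigma f}\phi$ turns Eq.~\eqref{gpe} exactly into
\begin{equation}\label{gauge}
i\partial_t\phi=\dot\sigma\big[-i(v\cdot\nabla+\tfrac12\nabla^2f)+\ell\Gamma w\big]\phi+\mathcal G(\phi),
\end{equation}
and $\phi=\psi$ at $t=0$ and $t=T$.

Let $\Phi_\sigma$ be the flow of $v$ and $J_\sigma$ its Jacobian determinant. Define the unitary operator $U_\sigma$ by $(U_\sigma a)(\Phi_\sigma x)=J_\sigma(x)^{-1/2}a(x)$. If $\mathcal G$ is dropped, Eq.~\eqref{gauge} has the solution
\begin{equation}\label{transport}
U_{\sigma(t)}\big(e^{i\Theta_t}\psi_0\big),\qquad
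\Theta_t(x)=-\ell\int_0^t\Gamma\,\dot\sigma\,w(\Phi_{\sigma}x)\,dt' .
\end{equation}
Each atom thus returns to its starting point with the phase $\Theta_T$. Now $w$ is the rate of change of $\theta$ along the flow. If $\Gamma=1$ during the first half, then $\Theta_T$ is $\ell$ times the difference between the initial angle and the angle at $t=T/2$. A flow that gathers the atoms near $\theta=0$ therefore imprints nearly the discontinuous profile $\ell\theta$, although every light pattern is smooth.

The simplest example is $f=\cos\theta$ on the thin ring. Its flow is $e^{i\theta}\mapsto(e^{i\theta}+z)/(1+ze^{i\theta})$ with $z=\tanh(\sigma/2)$. For a uniform $\psi_0$, the mean value property shows that the final state \eqref{transport} has
\begin{equation}\label{tanh}
K_\ell=\tanh^{2|\ell|}(s/2).
\end{equation}
This tends to one as $s$ grows, with harmonics of order at most two.

In this example the gas is compressed as fast as the sector near $\theta=\pi$ is stretched, so the neglected term $\mathcal G$ grows rapidly with $s$. We now separate the two rates and keep $\mathcal G$.

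\section{GPE analysis}\label{s:gpe}

\subsection{Choice of the patterns}

Let $\Omega$ be an annulus $0<r_1\le r\le r_2$, or the whole thin ring. For $0<\alpha\le1/8$ put
\begin{equation}
G(\theta)=\frac{1+\alpha}{2}\cos\theta-\frac{1-\alpha}{8}\cos2\theta .
\end{equation}
Then $G'$ has the sign of $-\sin\theta$, while $G''(0)=-\alpha$ and $G''(\pi)=1$. On the thin ring we take $f=G$. In the plane we start from
\begin{equation}
f_0=r_2^2\,G(\theta)-\tfrac12\alpha(r-r_*)^2,\qquad r_*=\tfrac12(r_1+r_2).
\end{equation}

We use only the following properties, with $L=2r_2^2/r_1^2$ in the plane and $L=2$ on the thin ring. On the thin ring, discs and sectors are arcs.
\begin{enumerate}
\item[(i)] The field $v$ points strictly inward on the boundary of $\Omega$.
\item[(ii)] There is a small closed disc $D\subset\Omega$, centered at a zero $x_*$ of $v$ with $\theta(x_*)=0$, on which $-5\alpha<\mathrm{Hess}f<-\alpha/2$.
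\item[(iii)] There is a narrow closed sector $\Sigma\subset\Omega$ around $\theta=\pi$ on which $-5\alpha<\mathrm{Hess}f<L$ and $\nabla^2f>1/2$. On its two straight sides $v$ points strictly out of $\Sigma$.
\item[(iv)] The field $v$ has no zero in $\Omega\setminus(D\cup\Sigma)$.
\end{enumerate}
For $G$ these are immediate. For $f_0$, the only critical points are at $r=r_*$ with $\theta=0$ or $\pi$. At the first, the Hessian has eigenvalues $-\alpha$ and $-\alpha r_2^2/r_*^2\in(-4\alpha,-\alpha)$. On the segment $\theta=\pi$ its eigenvalues are $-\alpha$ and $r_2^2/r^2-\alpha(1-r_*/r)\in[1-\alpha,L)$. The properties follow by continuity and from the signs of $\partial_rf_0$ and $G'$.

To obtain any prescribed bandwidth $k>0$ in the plane, take
\begin{equation}
f=r^2B,\qquad B=\big[p_0(r^2)+p_1(r^2)\,r\cos\theta+p_2(r^2)\,r^2\cos2\theta\big]\,\beta(\epsilon x).
\end{equation}
Here the $p_j$ are real polynomials and $0<\epsilon\le k/2$. The function $\beta$ is a real radial Schwartz function of bandwidth one with $\beta(0)=1$. By the Weierstrass theorem, suitable $p_j$ and a small $\epsilon$ make $f$ as close to $f_0$ in $C^2(\Omega)$ as we wish. Properties (i)--(iv) survive such a perturbation, after a slight shift of $x_*$ along the symmetry axis.

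We fix one such $f$, independently of $T$. The patterns $f$, $|v|^2$ and $w=\partial_\theta B$ are then Schwartz functions of bandwidth $k$. In both geometries their azimuthal harmonics have order at most four.

\begin{lemma}\label{l:flow}
For $\sigma,\tau\ge0$ and $j\ge1$:

(a) The set of $x\in\Omega$ with $\Phi_\sigma x\notin D$ has measure at most $Ce^{-\sigma/2}$.

(b) On $\Phi_\sigma(\Omega)$ one has $|\partial^j\Phi_{-\sigma}|\le C_je^{5j\alpha\sigma}$.

(c) If $x\in\Omega$ and $\Phi_\tau x\notin\Sigma$, then $|\partial^j\Phi_\sigma(x)|\le C_j[(1+\sigma)e^{L\tau}]^{2j-1}$.
\end{lemma}

\begin{proof}
A forward orbit in $\Omega$ cannot leave $\Omega$, leave $D$, or enter $\Sigma$. Outside $D\cup\Sigma$, the function $f$ increases along it at the rate $|v|^2$, which has a positive lower bound there. The orbit therefore spends less than a fixed time $\sigma_1$ outside $D\cup\Sigma$.

If $\sigma\ge\sigma_1$ and $\Phi_\sigma x\notin D$, the orbit was thus in $\Sigma$ throughout $[0,\sigma-\sigma_1]$. By (iii), $J_{\sigma-\sigma_1}(x)\ge e^{(\sigma-\sigma_1)/2}$. A change of variables gives (a).

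Along any orbit in $\Omega$ we have $\mathrm{Hess}f>-5\alpha$ except during a bounded time. The linearized backward flow over an interval of length $\sigma$ hence has norm at most $Ce^{5\alpha\sigma}$. In case (c), the orbit spends at most the time $\tau$ in $\Sigma$, and $\mathrm{Hess}f<0$ in $D$. The linearized forward flow over any interval then has norm at most $Ce^{L\tau}$. This proves (b) and (c) for $j=1$.

A derivative of order $j\ge2$ obeys the same linearized equation with a source. The source is a sum of products, with bounded coefficients, of at least two derivatives whose orders add up to $j$. Duhamel's formula and induction give the stated bounds.
\end{proof}

\subsection{Pulse envelope and phase error}

Since $\alpha$ is small, the atoms approach $x_*$ slowly and their remaining angle is not negligible. We cancel it by Richardson extrapolation.

Fix an integer $N\ge1/(2\alpha)$. Let $-\lambda_1,-\lambda_2$ be the eigenvalues of $\mathrm{Hess}f(x_*)$, and define coefficients $c_j$ by
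\begin{equation}\label{poly}
\sum_{j=0}^{d}c_jz^j=\prod_{1\le n_1+n_2<N}\frac{z-e^{-n_1\lambda_1-n_2\lambda_2}}{1-e^{-n_1\lambda_1-n_2\lambda_2}} .
\end{equation}
Here $n_1,n_2\ge0$ are integers, and $n_2=0$ on the thin ring. Clearly $\sum_jc_j=1$.

Composition with $\Phi_1$ acts on smooth functions vanishing at $x_*$, taken modulo $O(|y-x_*|^N)$. In the basis of monomials along the eigenvectors of the Hessian this action is triangular, and its eigenvalues are the roots of \eqref{poly}. The Cayley-Hamilton theorem, applied to the function $\theta$, gives
\begin{equation}\label{rich}
\Big|\sum_jc_j\,\theta(\Phi_jy)\Big|\le C|y-x_*|^N\qquad(y\in D).
\end{equation}

Let $\zeta$ be a smooth decreasing step, equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. For a parameter $s_0>0$, we complete the definition of the pulse \eqref{pulse} by
\begin{equation}\label{env}
s=s_0+d+2,\qquad \Gamma(t)=\sum_jc_j\,\zeta\big(\sigma(t)-s_0-j\big)\quad(t\le T/2).
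\end{equation}

Suppose that $x\in\Omega$ and $\Phi_{s_0/2}x\in D$. Follow $\theta$ continuously along the orbit and integrate by parts in Eq.~\eqref{transport}. Since $\sum_jc_j=1$, we get, modulo $2\pi$,
\[
\Theta_T(x)=\ell\theta(x)+\ell\int_0^1\zeta'(u)\sum_jc_j\,\theta(\Phi_{s_0+u+j}x)\,du .
\]
By (ii), $|\Phi_{s_0+u}x-x_*|\le Ce^{-\alpha s_0/4}$. Equation~\eqref{rich} then bounds the last term by $Ce^{-s_0/8}$. By Lemma~\ref{l:flow}(a), the other points of $\Omega$ have measure at most $Ce^{-s_0/4}$. Therefore
\begin{equation}\label{phase}
\big\|e^{i\Theta_T}-e^{i\ell\theta}\big\|_{L^2(\Omega)}\le Ce^{-s_0/8}.
\end{equation}

\subsection{Results}

\begin{theorem}\label{t:up}
Fix $\ell\in\mathbb Z$, $0<\delta<1$, and a bandwidth $k$: any $k>0$ in the plane, or $k\ge4$ on the thin ring. Take $\alpha$ sufficiently small. The pulse \eqref{pulse}, \eqref{env} with $s_0=16\ln(1/T)$ has bandwidth $k$, does not depend on $g$, $W$ or the initial state, and satisfies, for small $T$,
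\begin{equation}\label{cost}
V_{\max}\le C\,T^{-2}\ln^2(1/T).
\end{equation}

(a) Let $\psi_0$ be any smooth normalized state supported in $\Omega$, and put $\xi=\psi(T)-e^{i\ell\theta}\psi_0$. For all small $T$,
\begin{equation}\label{err}
\|\xi\|^2\le CT^{2-\delta},\qquad \sup|\xi|+\langle\xi,H_0\xi\rangle^{1/2}\le CT^{b}.
\end{equation}
The exponent $b>0$ depends only on $L$, and $C$ does not depend on $T$.

(b) Let $\psi_0$ be any normalized Schwartz state in the plane, and let $\eta$ be the norm of its part outside $\Omega$. If $16$ is replaced by a sufficiently small positive constant in the definition of $s_0$, then $\|\xi\|\le2\eta+CT^{b'}$ for some $b'>0$ and all small $T$.
\end{theorem}

For a rotationally symmetric $\psi_0$ one has $1-K_\ell\le\|\xi\|^2$. The second bound in \eqref{err} says more than a high population does. The final energy differs from that of $e^{i\ell\theta}\psi_0$ by $O(T^b)$. For small $T$, no vortex remains in any compact region where $\psi_0$ has no zeros, and the winding number on each circle of constant $r$ in such a region has changed by exactly $\ell$.

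Part (b) covers the exact ground state of the harmonic ring trap, including its Gaussian tails. There $\eta$ is made as small as desired by widening $\Omega$.

The proof uses a stability estimate, established in the supplemental material. For $0<h\le1$ let $\nh{u}=\|u\|+h^2\|H_0u\|$.

\begin{lemma}\label{l:stab}
Uniformly in $h$, the norm $\nh u$ is equivalent to $\|u\|+h^2\|\nabla^2u\|+h^2\|Wu\|$, and
\begin{equation}\label{sob}
\sup|u|+\langle u,H_0u\rangle^{1/2}\le Ch^{-1}\nh u .
\end{equation}
Suppose that $h\int_0^T\|V\|_{C^2}dt\le1$. Let $\chi(t)$ be an approximate solution with $\chi(0)=\psi(0)$ and $h^j|\partial^j\chi|\le M$ for $j\le2$. It may have one jump in time. Put
\[
R=\mathcal G(\chi)+V\chi-i\partial_t\chi,\qquad \rho=\int_0^T\nh R\,dt+\nh{\text{jump of }\chi},
\]
with $R$ evaluated away from the jump. There are $c,C>0$, depending only on $g$ and $W$, such that $T(M+\rho/h)^2\le c$ implies $\nh{\psi(T)-\chi(T)}\le C\rho$.
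\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:up}]
We have $|\dot\sigma|\le Cs/T$, $|\ddot\sigma|\le Cs/T^2$ and $|\Gamma|\le C$. This gives \eqref{cost} and allows the choice $h=T/(Cs^2)$ in Lemma~\ref{l:stab}. Since $h|\dot\sigma|\le C$, multiplication by $e^{i\dot\sigma f}$ is uniformly bounded for $\nh\cdot$.

For part (a), write $X\lesssim Y$ if $X\le CT^{-m\alpha}Y$, where $m$ is an absolute constant. The constant $C$ may depend on everything except $T$. Thus $e^{\alpha s}\lesssim1$, $s\lesssim1$ and $1/h\lesssim1/T$.

\emph{Step 1: the transported state.} Define
\[
\mathcal U_ta=U_{\sigma(t)}(e^{i\Theta_t}a)\quad(t<T/2),\qquad
\mathcal U_ta=U_{\sigma(t)}(e^{i\ell\theta}a)\quad(t>T/2).
\]
On each half interval, $\mathcal U_ta$ solves Eq.~\eqref{gauge} without $\mathcal G$. Put $\phi_0=\mathcal U_t\psi_0$, which is supported in $\Omega$. At $y=\Phi_\sigma x$,
\[
\ln J_\sigma(x)=\int_0^\sigma\nabla^2f(\Phi_{-\sigma'}y)\,d\sigma' .
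\]
For $t<T/2$, the phase $\Theta_t$ is an integral of the same form, with $w$ in place of $\nabla^2f$ and a bounded weight. Lemma~\ref{l:flow}(b) and the chain rule give
\begin{equation}\label{phi0}
|\partial^j\phi_0(y)|\lesssim J_\sigma(x)^{-1/2}\lesssim1\qquad(j\le6).
\end{equation}
In $q(t)=\mathcal U_t^{-1}\mathcal G(\phi_0)$ the factor $J_\sigma^{-1/2}$ cancels, so
\begin{equation}\label{q}
\sup|q|\lesssim1 .
\end{equation}

\emph{Step 2: the first correction.} We correct for $q$ only on the atoms that leave $\Sigma$ early. Fix a smooth function $0\le\kappa_0\le1$ equal to zero on $\Sigma$ and to one on $D$. For a flow time $\tau\le s$, set
\[
\kappa=\kappa_0\circ\Phi_\tau,\qquad a_1(t)=-i\kappa\int_0^tq(t')\,dt',\qquad \phi_1=\mathcal U_ta_1 .
\]
By \eqref{q}, $\sup|a_1|\lesssim T$.

Lemma~\ref{l:flow}(c) applies at all points of $\Omega$ where $\kappa\ne0$. There it bounds the derivatives of $\Phi_\sigma$, $J_\sigma^{1/2}$, $e^{i\Theta_t}$ and $\kappa$ by fixed powers of $se^{L\tau}$. Together with \eqref{phi0}, this bounds the derivatives of $\kappa q$ up to order four. We then apply $\mathcal U_t$ and use Lemma~\ref{l:flow}(b) as in Step 1. It follows that there is an absolute integer $m_1\ge1$ such that
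\[
|\partial^j\phi_1|\lesssim Te^{m_1L\tau},\qquad |\partial^j\,\mathcal U_t(\kappa q)|\lesssim e^{m_1L\tau}\qquad(j\le4).
\]
Choose $\tau$ so that $e^{m_1L\tau}=T^{-1/2}$, and put $b=1/(16m_1L)$. Lemma~\ref{l:flow}(a) and \eqref{q} give
\begin{equation}\label{cut}
\|(1-\kappa)q\|\lesssim e^{-\tau/4}=T^{2b}.
\end{equation}

\emph{Step 3: the residual.} Take $\chi=e^{i\dot\sigma f}(\phi_0+\phi_1)$, for which $M\lesssim1$. By Eq.~\eqref{gauge} and $i\partial_ta_1=\kappa q$,
\[
e^{-i\dot\sigma f}R=\mathcal U_t\big[(1-\kappa)q\big]+\big[\mathcal G(\phi_0+\phi_1)-\mathcal G(\phi_0)\big].
\]
Both terms are supported in $\Omega$. The first has $L^2$ norm $\lesssim T^{2b}$ by \eqref{cut}, and its second derivatives are $\lesssim T^{-1/2}$. The second term and its first two derivatives are $\lesssim T^{1/2}$. Since $h\le T$, we obtain $\nh R\lesssim T^{2b}$.

The jump of $\chi$ at $T/2$ is $U_s[(e^{i\ell\theta}-e^{i\Theta_T})(\psi_0+a_1)]$. Its $L^2$ norm is $\lesssim T^2$ by \eqref{phase}, and its second derivatives are $\lesssim1$. Altogether,
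\[
\rho\lesssim T^{1+2b},\qquad T(M+\rho/h)^2\lesssim T .
\]

\emph{Step 4: conclusion.} For small $\alpha$ and $T$, Lemma~\ref{l:stab} gives $\nh{\xi-\phi_1(T)}\lesssim T^{1+2b}$. Since $\|\phi_1\|=\|a_1\|\lesssim T$, we have $\|\xi\|\lesssim T$. Inequality \eqref{sob} and the bound $|\partial^j\phi_1|\lesssim T^{1/2}$ give
\[
\sup|\xi|+\langle\xi,H_0\xi\rangle^{1/2}\lesssim T^{2b}.
\]
The total loss hidden in the notation is $T^{-m\alpha}$ with $m$ absolute, and $b$ does not depend on $\alpha$. Choosing $m\alpha\le\min(b,\delta/2)$ proves (a).

For part (b), let $\chi$ be $e^{i\dot\sigma f}$ times the state \eqref{transport}, with no jump and no correction. All derivatives of $v$ and $w$ are bounded on the whole plane. Hence $|\Phi_{\pm\sigma}x-x|\le Cs$, and the derivatives of $\Phi_{\pm\sigma}$ and $\Theta_t$ of any fixed order are at most $Ce^{C's}$, with $C'$ determined by $f$ and the order. Both $M$ and $\nh R$ therefore obey a bound of this form.

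Take $s_0=\gamma\ln(1/T)$ with $\gamma$ so small that both are $O(T^{-1/4})$. Then $\rho=O(T^{3/4})$ and $T(M+\rho/h)^2\to0$. Lemma~\ref{l:stab} and \eqref{phase} give $\|\xi\|\le2\eta+CT^{\gamma/8}+CT^{3/4}$.
\end{proof}

At fixed $s$, the last argument gives $\rho=O(T)$. In particular, Eq.~\eqref{tanh} is the limit of the true GPE population as $T\to0$, for every $g$.

The next theorem, proved in the supplemental material, shows that little time can be saved by any other use of the same optics.

\begin{theorem}\label{t:low}
There is an absolute constant $c_0>0$ with the following property. Let $\ell\ne0$, $k>0$, and let $\psi_0\ge0$ be a normalized Schwartz state in the plane, or a normalized smooth state on the thin ring. Then there are $c,T_0>0$ such that every protocol of bandwidth $k$ with $T\le T_0$ and $k^2AT\le c_0$ satisfies
\begin{equation}
1-K_\ell(T)\ge\frac{c}{\ln(2+A)} .
\end{equation}
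\end{theorem}

The time dependence of $V$ is arbitrary here, and $\psi_0$ may have been shaped by a barrier. The condition on $AT$ means that the light moves the atoms by only a fraction of the resolution length $1/k$. In this regime an infidelity $\varepsilon$ requires a pulse area exponentially large in $1/\varepsilon$.

We can now deduce Eq.~\eqref{main}. Let $k$ be as in Theorem~\ref{t:up}, and let $\psi_0\ge0$ be smooth, rotationally symmetric and supported in $\Omega$. For the upper bound, take $\delta<2(1-p)$ and $T=C\ln V_{\max}/\sqrt{V_{\max}}$ with $C$ large. By \eqref{cost} the pulse respects the allowed peak shift. By \eqref{err} its infidelity is below $V_{\max}^{-p}$ for large $V_{\max}$.

For the lower bound, suppose that $T\le\sqrt{c_0}/(k\sqrt{V_{\max}})$. Then $k^2AT\le c_0$ and $A\le\sqrt{c_0V_{\max}}/k$. Theorem~\ref{t:low} gives an infidelity of at least $c/\ln V_{\max}$, which exceeds $V_{\max}^{-p}$ for large $V_{\max}$.

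\section{Persistence without damping}\label{s:persist}

The optimization in Ref.~\cite{Kumar} uses the population long after the imprint. We therefore consider the evolution with $V=0$ for $t\ge T$, in the setting of Theorem~\ref{t:up}(a) with $\psi_0$ rotationally symmetric.

On the thin ring, conservation of norm, energy and angular momentum implies conservation of
\[
Q=\int\Big[\tfrac12|(\partial_\theta-i\ell)\psi|^2+\tfrac g2\Big(|\psi|^2-\frac1{2\pi}\Big)^2\Big]d\theta\ \ge\ \tfrac12\sum_{n}(n-\ell)^2K_n .
\]
By \eqref{err}, $Q\le CT^{2b}$. Hence
\begin{equation}
1-K_\ell(t)\le CT^{2b}\qquad\text{for all }t\ge T .
\end{equation}
Moreover, $e^{-i\ell\theta}\psi$ differs everywhere from its mean by at most $C\sqrt Q$. For small $T$ the winding number thus equals $\ell$ at all later times.

In the plane, let $\psi_{\rm id}$ be the solution equal to $e^{i\ell\theta}\psi_0$ at time $T$. By rotational symmetry it keeps $K_\ell=1$. We use the standard Cauchy theory of the defocusing cubic equation in two dimensions with an at most quadratic potential \cite{Carles}. For data with $u$, $\nabla u$ and $|x|u$ in $L^2$, the solution is global and conserves energy in a static potential. The solution and its gradient lie in $L^4$ of space and time on bounded time intervals. By Sobolev embedding, $\mu(t)=\sup|\psi_{\rm id}(t)|$ is then locally square integrable.

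The difference $\xi(t)=\psi-\psi_{\rm id}$ obeys
\[
i\partial_t\xi=(H_0+g|\psi|^2)\xi+g(|\psi|^2-|\psi_{\rm id}|^2)\psi_{\rm id}.
\]
With the Gagliardo-Nirenberg inequality $\int|\xi|^3\le C\|\xi\|^2\|\nabla\xi\|$, this gives
\[
\frac{d}{dt}\|\xi\|^2\le Cg\big(\mu^2+\mu\|\nabla\xi\|\big)\|\xi\|^2 .
\]
Energy conservation and \eqref{err} bound $\|\nabla\xi\|$ independently of $t$ and $T$. By Gronwall's inequality, for every fixed $t_{\rm end}$,
\begin{equation}
1-K_\ell(t)\le C(t_{\rm end})\,T^{2-\delta}\qquad(T\le t\le t_{\rm end}).
\end{equation}

\section{Conclusions}\label{s:concl}

At fixed optical resolution, a direct imprint leaves the error \eqref{floor} whatever the barrier and the intensity. The pulse \eqref{pulse} has no such floor. It needs no initial barrier, no optimization over GPE solutions and no damping, and $\ell$ enters only through the amplitude of one pattern. Its infidelity falls almost as the inverse of the peak intensity, and its duration is minimal up to one logarithm.

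These are asymptotic results within mean-field theory, and we have not evaluated their constants. The constants grow with $|\ell|$, $g$ and $1/\delta$, and they will be large when the optics barely resolves the ring. The pulse also requires more light than a direct imprint, and an accurate balance between its two strong terms. We therefore make no claim about its performance at the intensities of present experiments. Whether the logarithm in Eq.~\eqref{main} is necessary remains open.

\clearpage
\begin{center}{\large\textbf{Supplemental material}}\end{center}
\setcounter{section}{0}

\section{Stability of approximate solutions}

We prove Lemma~\ref{l:stab}. Integration by parts gives
\[
\|H_0u\|^2=\tfrac14\|\nabla^2u\|^2+\|Wu\|^2+\int W|\nabla u|^2-\tfrac12\int(\nabla^2W)|u|^2 .
\]
Since $W\ge0$ and $\nabla^2W$ is bounded, the two norms are equivalent. Inequality \eqref{sob} follows from
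\[
\tfrac12\|\nabla u\|^2\le\langle u,H_0u\rangle\le\|u\|\,\|H_0u\|
\]
and from Agmon's inequality $\sup|u|^2\le C\|u\|(\|u\|+\|\nabla^2u\|)$, which holds in one and two dimensions.

Put $\xi=\psi-\chi$. Away from the jump,
\[
i\partial_t\xi=(H_0+V)\xi+gF+R,\qquad F=|\chi+\xi|^2(\chi+\xi)-|\chi|^2\chi .
\]
The Leibniz rule and the inequality $\|\nabla\xi\|_{L^4}^2\le C\sup|\xi|\,\|\nabla^2\xi\|$ give
\[
\nh F\le C(M+\sup|\xi|)^2\nh\xi .
\]
Since $[H_0,V]=-\nabla V\cdot\nabla-\frac12\nabla^2V$, we also have
\[
h^2\|[H_0,V]\xi\|\le Ch\|V\|_{C^2}\nh\xi .
\]
The operator $H_0+V$ generates a unitary evolution. Applying this fact to $\xi$ and to $H_0\xi$, and using \eqref{sob}, we obtain the following inequality in integrated form:
\[
\frac d{dt}\nh\xi\le C_1\Big[h\|V\|_{C^2}+\big(M+\nh\xi/h\big)^2\Big]\nh\xi+\nh R .
\]

Let $C_2=e^{C_1+1}$. As long as $\nh\xi\le2C_2\rho$, the time integral of the coefficient of $\nh\xi$ is at most $C_1+4C_1C_2^2\,T(M+\rho/h)^2$. This is at most $C_1+1$ if $c$ is small. Gronwall's inequality, with the jump included as a source, then gives $\nh\xi\le C_2\rho$. By continuity on each side of the jump, this bound holds on all of $[0,T]$. It also shows that the local solution in the domain of $H_0$ extends to time $T$.\hfill$\square$

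\section{Minimal duration}

We prove Theorem~\ref{t:low}. On the thin ring we regard all functions as periodic functions on the line. No constant below depends on $V$ or $T$.

\emph{The classical action is analytic.} A bounded function of bandwidth $k$ is entire, and
\[
|\partial^jV(z,t)|\le k^je^{k|\mathrm{Im}\,z|}\sup_x|V(x,t)| .
\]
This follows from the one-variable growth and Bernstein inequalities \cite{Boas}, applied along real directions. Let $\mathcal T_j$ be the complex tube $|\mathrm{Im}\,z|<j/k$. For $z\in\mathcal T_3$, solve
\[
\ddot X=-\nabla V(X,t),\qquad X(0)=z,\quad\dot X(0)=0 .
\]
While $X\in\mathcal T_4$, we have $|\dot X|\le CkA$ and $|X-z|\le CkAT\le Cc_0/k$, with $C$ absolute. For small $c_0$ the trajectory thus stays in $\mathcal T_4$ up to time $T$. Cauchy's estimate gives $\|\partial X/\partial z-1\|\le1/2$ on $\mathcal T_2$.

By the contraction principle, $z\mapsto X$ has a holomorphic inverse $Z(x,t)$ on $\mathcal T_1$. It is real for real $x$ and satisfies $|Z-x|\le1/k$. Let $S(x,t)$ be the action $\int_0^t(\frac12\dot X\cdot\dot X-V)\,dt'$ of the trajectory that ends at $x$. It is holomorphic on $\mathcal T_1$ and real for real $x$, and
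\begin{equation}\label{action}
\partial_tS+\tfrac12\nabla S\cdot\nabla S+V=0,\qquad |S|\le C(k^2A^2T+A)\le CA .
\end{equation}

\emph{The wave function follows the action.} The amplitude $a=(\det\partial Z/\partial x)^{1/2}\,\psi_0(Z)$ is nonnegative and solves
\[
\partial_ta+\nabla S\cdot\nabla a+\tfrac12(\nabla^2S)a=0 .
\]
Therefore $\chi=ae^{iS}$ has the residual $R=e^{iS}\mathcal G(a)$.

From now on constants may depend on $k$, $\ell$, $\psi_0$, $g$ and $W$. By Cauchy's estimates, each Schwartz seminorm of $a$ (each $C^j$ norm on the ring) is bounded. The first two derivatives of $S$ are at most $CA\le C/T$, and $\int_0^T\|V\|_{C^2}dt\le C/T$. Lemma~\ref{l:stab} thus applies for small $T$, with $h=T/C$, $M\le C$ and $\rho\le CT$. It gives
\begin{equation}\label{wkb}
\|\psi(T)-ae^{iS}\|\le CT .
\end{equation}

\emph{An analytic phase has a logarithmic effective bandwidth.} Since $|Z-x|\le1/k$, at least half of $\int a^2$ lies within a radius $r_3$ that depends only on $\psi_0$ and $k$. On each circle $r\le r_3$, consider $u(\theta)=S-\ell\theta$ at time $T$. On the thin ring there is only one circle.

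By \eqref{action} and Cauchy's estimate, $u'$ is holomorphic in a strip $|\mathrm{Im}\,\theta|\le y_0$ with fixed $y_0\le1$. It is bounded there by $\Lambda=C(1+A)\ge e$. Its maximum modulus $u_1$ on the real axis is at least one, because its mean is $-\ell$. The three-lines theorem gives
\[
|u'(\theta+iy)|\le u_1\Lambda^{|y|/y_0}\le e\,u_1\qquad\text{for }|y|\le y_0/\ln\Lambda .
\]
By Cauchy's estimate, $|u''|\le\nu u_1$ on the real axis, with $\nu=e\ln\Lambda/y_0$. We apply Lemma~\ref{l:floor} on each circle and integrate over $r$ to obtain
\[
\|(1-P_\ell)\,ae^{iS}\|^2\ge\frac3{32\pi\nu}\ge\frac{4c}{\ln(2+A)}
\]
for some $c>0$. Together with \eqref{wkb}, this gives
\[
\sqrt{1-K_\ell(T)}\ge2\sqrt{\frac{c}{\ln(2+A)}}-CT .
\]
Since $A\le c_0/(k^2T)$, the last term is at most half of the first once $T\le T_0$. This proves the theorem.\hfill$\square$

\end{document}
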